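# Exact initial data for cosmological simulations with open or closed geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial curvature can be included in a cosmological simulation by placing a patch of a curved universe inside a flat periodic box. The existing relativistic construction is worked out for closed models, its initial data rest on a second-order expansion in the curvature, and its matter perturbations are flat-space Fourier modes. We remove all three restrictions. Giving the patch and the exterior the same initial Hubble rate yields explicit data in Poisson gauge that solve the nonlinear Einstein constraints exactly, for either sign of the curvature $K$, with a cosmological constant and with perturbations. We find the sharp thickness of the layer that must surround the patch to avoid shell crossing. We then show that flat Fourier modes, in whatever coordinates, distort standard rulers in a patch of radius $r$ by at least $|K|r^2/6$ at leading order, which is the size of the geometric effect being simulated. To remove this error, we construct Gaussian fields with the statistics of the three-sphere or of hyperbolic space from $2J$ ordinary fast Fourier transforms and a set of long modes that does not depend on the mesh. The departure from exact homogeneity and isotropy is $O((|K|r^2)^J)$ for any chosen $J$. All results are analytical.

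## 1 Introduction

Galaxy surveys test the flatness of space in two ways. Curvature changes the expansion history, and it changes the relation between angles, distances and volumes on the past light cone. Separate universe simulations capture the first effect [1, 2]. They miss the second, which can be the larger one for angular clustering [3].

Adamek & Boschetti [4] included both effects in a periodic $N$-body code. They embed a ball of a closed Friedmann–Lemaître–Robertson–Walker (FLRW) model in a flat exterior, with vacuum in between, and trace light rays inside the ball. Their framework has since been combined with a super-resolution emulator to produce large light cones [5]. Related Newtonian simulations of Lemaître–Tolman–Bondi (LTB) models, including underdense ones, were presented in [6, 7].

The construction in [4] has three limitations. First, the initial data come from a gauge transformation that is truncated at second order in the curvature and neglects the cosmological constant $\Lambda$. Second, an open patch needs a compensating mass shell, which is not constructed. Third, the perturbations are drawn from flat Fourier modes, and an efficient method for the curved mode functions is left as an open problem. We show that this last approximation causes an error of first order in the curvature even at short wavelengths.

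Here we solve these three problems while keeping the periodic box. Several ingredients are known. Choosing a conformally flat metric and solving the constraints for the matter is a technique from numerical relativity [8]. Generating initial conditions by convolving white noise, and treating long and short scales separately, follow [9, 10]. The stereographic formula for chordal distance is familiar from conformally invariant power-law kernels [11], and separating an operator into a few multiplications and fast Fourier transforms (FFTs) is a standard numerical device [12]. Existing samplers for spheres [13, 14] treat the whole sphere. Ours applies to a three-dimensional patch of either curvature and works directly on the Cartesian mesh, and its cost does not grow with the curvature radius.

Sec. 2 presents the construction and Sec. 3 establishes its accuracy. We conclude in Sec. 4. The proofs concerning shell crossing and the error estimates are given in Apps. A and B.

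## 2 Methodology

In [4] the patch and the exterior share the same big bang. The time slices of the Poisson gauge are then tilted relative to the homogeneous slices of the patch, and a coordinate transformation must be computed. We instead let the two regions share the same *Hubble rate* at the initial time $t_{\rm in}$. They then have slightly different ages, which no observation confined to the patch can detect. In return, one hypersurface is both a homogeneous slice of the patch and a Poisson-gauge slice of the box, so no transformation is needed.

We consider dust with $\Lambda\ge0$ and set $c=1$. A tilde marks quantities of the curved model, and we normalise $\tilde a(t_{\rm in})=1$. In stereographic coordinates its spatial metric is

$$
\gamma_{ij}=\omega^2\delta_{ij},\qquad \omega(\mathbf x)=\left(1+\tfrac14Kr^2\right)^{-1},\qquad r=|\mathbf x| . \tag{2.1}
$$

A geodesic sphere of radius $\chi$ has area $4\pi S^2(\chi)$, where $S(\chi)=\sin(\sqrt K\chi)/\sqrt K$, continued to a hyperbolic sine for $K<0$.

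### 2.1 The compensating layer

Let $H_{\rm in}>0$ be the common initial Hubble rate, and define $\tilde\mu=4\pi G\tilde\rho_{\rm in}/3$ and $\bar\mu=\tilde\mu-K/2$. We assume $\bar\mu>0$, as is the case in the matter era. The Friedmann equations of the patch and the exterior are

$$
H_{\rm in}^2=2\tilde\mu-K+\frac\Lambda3=2\bar\mu+\frac\Lambda3 . \tag{2.2}
$$

Label the dust shells by their initial areal radius $\hat r$. Choose a smooth profile $\mu(\hat r)$ that equals $\tilde\mu$ for $\hat r\le\hat r_1$ and $\bar\mu$ for $\hat r\ge\hat r_2$, and put $\kappa=2(\mu-\bar\mu)$. Let $\alpha(t,\mu)$ solve

$$
\ddot\alpha=-\frac{\mu}{\alpha^2}+\frac\Lambda3\alpha,\qquad \alpha(t_{\rm in})=1,\qquad\dot\alpha(t_{\rm in})=H_{\rm in}. \tag{2.3}
$$

Its first integral is $\dot\alpha^2=2\mu/\alpha+\Lambda\alpha^2/3-\kappa$. With $R=\hat r\,\alpha(t,\mu(\hat r))$ we therefore have an exact LTB solution [15],

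$$
ds^2=-dt^2+\frac{(R')^2}{1-\kappa\hat r^2}\,d\hat r^2+R^2d\Omega^2,\qquad 4\pi G\rho=\frac{(\mu\hat r^3)'}{R^2R'} , \tag{2.4}
$$

where a prime denotes $\partial/\partial\hat r$. It is the curved FLRW model for $\hat r<\hat r_1$, and a flat one with scale factor $a(t)=a_{\rm in}\alpha(t,\bar\mu)$ for $\hat r>\hat r_2$. The constant $a_{\rm in}$ is fixed below.

Call the layer $\hat r_1<\hat r<\hat r_2$ *regular until $T$* if $\rho>0$ and $R'>0$ for $t_{\rm in}\le t\le T$. For $K>0$ we assume that $K\hat r_2^2<1$ and that the patch has not collapsed by the time $T$. App. A proves the following.

*A profile that is regular until $T<\infty$ exists if and only if*

$$
\frac{\hat r_2}{\hat r_1}>\max\left\{\left(\frac{\tilde\mu}{\bar\mu}\right)^{1/3},\ \frac{\tilde a(T)}{a(T)/a_{\rm in}}\right\}. \tag{2.5}
$$

*The first entry is the larger one for a closed patch and the second for an open patch. For an open patch with $\Lambda>0$, there is a profile that is regular for all future time whenever*

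$$
\ln\frac{\hat r_2}{\hat r_1}>\frac{\pi}{3\sqrt3}\,\frac{\tilde\Omega_K}{\tilde\Omega_{\rm m}^{2/3}\,\tilde\Omega_\Lambda^{1/3}} . \tag{2.6}
$$

The right-hand side of (2.6) has the same value at every epoch. Explicit profiles are given in Eqs. (A.3) and (A.4). For $\Lambda=0$ the second entry of (2.5) grows like $T^{1/3}$, so every layer around an open patch eventually suffers shell crossing, in agreement with the criteria of Hellaby & Lake [16].

### 2.2 Initial data in Poisson gauge

At $t_{\rm in}$ we have $R'=1$ and $\dot R/R=\dot R'/R'=H_{\rm in}$, so the slice expands isotropically everywhere. Define the radial coordinate $r$ of the box by

$$
\frac{d\ln r}{d\ln\hat r}=\frac{1}{\sqrt{1-\kappa\hat r^2}},\qquad \hat r=r\,\omega(r)\quad\text{in the patch}, \tag{2.7}
$$

and let $r_1,r_2$ correspond to $\hat r_1,\hat r_2$. Beyond $r_2$ the ratio $\hat r/r$ is constant, and we call it $a_{\rm in}$. The spatial metric is then $a_{\rm in}^2e^{-2\phi_0}\delta_{ij}$, with

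$$
\phi_0=\ln\frac{a_{\rm in}r}{\hat r}=\begin{cases}\ln\left[a_{\rm in}\left(1+\frac14Kr^2\right)\right] & r\le r_1,\\ 0& r\ge r_2.\end{cases} \tag{2.8}
$$

This fits into any periodic cube of side $L>2r_2$. Inside the patch, the box coordinates are exactly those of Eq. (2.1).

Now take scalar perturbations of the curved model in its own Poisson gauge,

$$
ds^2=-e^{2\Psi}dt^2+\tilde a^2e^{-2\Phi}\gamma_{ij}dx^idx^j .
$$

Their initial data are $\Phi$ and the expansion rate of the normals, which we write as $(\tilde H-\dot\Phi)e^{-\Psi}=H_{\rm in}-V$. At linear order $V=\dot\Phi+\tilde H\Psi$. Let $W(\mathbf x)$ be a smooth window, supported in $r<r_1$ and equal to one on a ball $r\le r_0$ that contains the survey. We set

$$
\phi=\phi_0+W\Phi,\qquad\mathcal H=H_{\rm in}-WV,\qquad g_{ij}=a_{\rm in}^2e^{-2\phi}\delta_{ij},\qquad \mathcal K_{ij}=-\mathcal H g_{ij}, \tag{2.9}
$$

where $\mathcal K_{ij}$ is the extrinsic curvature.

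For these data the Hamiltonian and momentum constraints read ${}^3\mathcal R+6\mathcal H^2-2\Lambda=16\pi GE$ and $2\partial_i\mathcal H=8\pi G\,\Pi_i$. We use them to *define* the energy and momentum densities,

$$
8\pi GE=\frac{e^{2\phi}}{a_{\rm in}^2}\left[2\partial^2\phi-(\partial\phi)^2\right]+3\mathcal H^2-\Lambda,\qquad 4\pi G\,\Pi_i=\partial_i\mathcal H , \tag{2.10}
$$

with flat derivatives in the bracket. Dust with Lorentz factor $\gamma_{\rm L}=(1+g^{ij}u_iu_j)^{1/2}$ has $E=\rho\gamma_{\rm L}^2$ and $\Pi_i=\rho\gamma_{\rm L}u_i$. Provided $E>|\Pi|$, these relations are inverted by

$$
\mathcal N\equiv\rho\gamma_{\rm L}=\sqrt{E^2-g^{ij}\Pi_i\Pi_j},\qquad u_i=\frac{\Pi_i}{\mathcal N},\qquad\rho=\frac{\mathcal N^2}{E}. \tag{2.11}
$$

Without perturbations we have $E>0$ and $\Pi_i=0$. The proviso therefore holds whenever $W\Phi$ and $WV$ are small enough, together with their first two derivatives.

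*Equations (2.9)–(2.11) give a periodic solution of the full Einstein constraints for dust. It is in Poisson gauge, with vanishing initial vector and tensor perturbations. It is exactly flat FLRW data for $r\ge r_2$, and it is identical to the data of the perturbed curved universe for $r\le r_0$.*

The last statement holds because $g_{ij}=e^{-2\Phi}\gamma_{ij}$ and $\mathcal H=H_{\rm in}-V$ there, and the constraints are local. Nothing has been expanded in $K$ or $\Lambda$, so all couplings between curvature and perturbations are present in the data. As a check, linearising (2.10) for $r\le r_0$ gives the usual relations [17]

$$
4\pi G\,\delta\rho=(\Delta_\gamma+3K)\Phi-3H_{\rm in}V,\qquad 4\pi G\tilde\rho\,u_i=-\partial_iV . \tag{2.12}
$$

### 2.3 Cosmological parameters and particle mass

By Eq. (2.2), the exterior parameters at $t_{\rm in}$ are exactly

$$
H=\tilde H,\qquad\Omega_\Lambda=\tilde\Omega_\Lambda,\qquad\Omega_{\rm m}=\tilde\Omega_{\rm m}+\tilde\Omega_K . \tag{2.13}
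$$

All comoving clocks in the unperturbed patch start at the same cosmic time. An observer at any position therefore reaches $\tilde z=0$ when the proper time accumulated during the run equals the look-back time of the curved model. No correction for an initial tilt is needed.

The particles must sample the coordinate mass density $\mathcal N a_{\rm in}^3e^{-3\phi}$ and carry momenta $mu_i$. The particle mass $m$ is the integral of this density divided by the number of particles. A smooth periodic displacement of a uniform template with this density then exists by Moser's theorem [18].

Without perturbations, the total rest mass exceeds that of the flat box by

$$
\Delta M=\frac1G\int_0^{\hat r_2}\left[(1-\kappa\hat r^2)^{-1/2}-1\right](\mu\hat r^3)'\,d\hat r . \tag{2.14}
$$

For a thin layer and small curvature, $\Delta M$ is a fraction $\frac3{10}K\hat r_2^2$ of the mass inside $\hat r_2$. This reproduces the first-order mass defect in Eq. (2.28) of [4].

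### 2.4 Evolution of the perturbations

The window does not contaminate the survey region at linear order. Scalar perturbations of a curved dust universe obey $\Psi=\Phi$ and [17]

$$
\ddot\Phi+4\tilde H\dot\Phi+\left(\Lambda-\frac{2K}{\tilde a^2}\right)\Phi=0 , \tag{2.15}
$$

and the density and velocity follow from the local constraints. Since (2.15) contains no spatial derivatives, $W(\mathbf x)\Phi(t,\mathbf x)$ is a solution whenever $\Phi$ is.

This solution vanishes near the boundary of the patch at all times. Extended by zero, it solves the linearised Einstein equations on the whole spacetime (2.4), and its initial data are the linearisation of (2.9). The initial value problem determines the solution up to gauge. Hence *the linear perturbations on $r\le r_0$, and the linear observables along light rays in that region, are those of the global curved universe, to all orders in $K$ and for as long as the layer is regular.*

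For the growing mode, $V$ is a constant multiple of $\Phi$. It remains to draw one random field.

### 2.5 Matter perturbations in the curved patch

Write the eigenvalues of $-\Delta_\gamma$ as $q^2-K$. A homogeneous and isotropic field with spectrum $P(q)$ has covariance

$$
C(\chi)=\frac1{2\pi^2}\int_0^\infty dq\,q^2P(q)\,\frac{\sin q\chi}{q\,S(\chi)} , \tag{2.16}
$$

where $\chi$ is the geodesic distance. For $K>0$ the integral stands for $\sqrt K\sum_{n\geq1}$, with $q=n\sqrt K$, and $P$ is an interpolation of the discrete values. We assume that the variance is finite, that $\sqrt P$ is smooth for $q>0$, and that $\sqrt P$ has a smooth ultraviolet cutoff.

Choose a smooth even function $\eta(q/q_c)$, with values in $[0,1]$, that vanishes for $|q|\le q_c/2$ and equals one for $|q|\ge q_c$. Split the spectrum as

$$
P=P_{\rm long}+A^2,\qquad A(q)=\eta\sqrt{P(|q|)}, \tag{2.17}
$$

and draw the two parts independently.

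The long part contains only $q\le q_c$ and is drawn in the standard way,

$$
\Phi_{\rm long}=\sum_{\ell m}\int_0^{q_c}dq\,q\sqrt{\frac{2P_{\rm long}(q)}{\pi}}\,X_\ell^q(\chi)\,Y_{\ell m}(\hat{\mathbf n})\,\xi_{\ell m}(q). \tag{2.18}
$$

Here $(\chi,\hat{\mathbf n})$ are polar coordinates about the centre, $X_\ell^q$ are the hyperspherical Bessel functions [19], $Y_{\ell m}$ are real harmonics, and $\xi_{\ell m}$ are independent white noises in $q$. The addition theorem gives (2.16) with $P_{\rm long}$. It also gives $\sum_\ell(2\ell+1)(X_\ell^q)^2=1$, which determines the variance lost by truncating in $\ell$. The number of terms needed depends on $q_c$, the patch and the tolerance, but not on the mesh. The field can be evaluated on a coarse grid and interpolated.

The short part contains almost all the modes, and we obtain it by convolving white noise. Let $w(\chi/b)$ be a smooth even window, equal to one for $|\chi|\le b/2$ and supported in $|\chi|<b$. Define

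$$
F(\chi)=\frac1\pi\int_0^\infty A(q)\cos q\chi\,dq,\qquad F_b=wF,\qquad A_b(q)=2\int_0^\infty F_b(\chi)\cos q\chi\,d\chi . \tag{2.19}
$$

We express the kernel in terms of the chordal distance $\sigma=2S(\chi/2)$,

$$
\mathcal G(\sigma)=-\frac{1}{2\pi S(\chi)}\frac{dF_b}{d\chi}. \tag{2.20}
$$

It is smooth, also at the origin, and has range $b$. Convolution with a kernel that depends only on distance multiplies each eigenfunction of $\Delta_\gamma$ by the spherical transform of the kernel [20]. Integrating by parts, this transform is

$$
4\pi\int_0^b\mathcal G\,\frac{\sin q\chi}{qS(\chi)}\,S^2(\chi)\,d\chi=A_b(q). \tag{2.21}
$$

Let $\xi(\mathbf y)$ be ordinary flat white noise and put

$$
\Phi_{\rm short}(\mathbf x)=\int d^3y\;\mathcal G\big(\sigma(\mathbf x,\mathbf y)\big)\,\omega^{3/2}(\mathbf y)\,\xi(\mathbf y). \tag{2.22}
$$

Since $\omega^3d^3y$ is the curved volume element, the covariance of this field is the curved convolution of $\mathcal G$ with itself. Thus *$\Phi_{\rm long}+\Phi_{\rm short}$ is an exactly homogeneous and isotropic Gaussian field on the curved space, with spectrum $P_{\rm long}+A_b^2$.* The difference between $A_b$ and $A$ is bounded in Sec. 3.2.

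Two identities turn (2.22) into flat FFTs. They hold for both signs of $K$:

$$
\sigma(\mathbf x,\mathbf y)=\sqrt{\omega(\mathbf x)\,\omega(\mathbf y)}\;|\mathbf x-\mathbf y|,\qquad \sigma\,d\sigma=S(\chi)\,d\chi . \tag{2.23}
$$

The first says that the curved kernel is a flat kernel, dilated by a factor that separates in $\mathbf x$ and $\mathbf y$. The second gives the flat three-dimensional Fourier transform of $\mathcal G(|\mathbf z|)$ as a one-dimensional integral,

$$
B(k)=4\pi\int_0^\infty\mathcal G(\sigma)\,\frac{\sin k\sigma}{k}\,\sigma\,d\sigma=2\int_0^\infty F_b\big(\chi(\sigma)\big)\cos k\sigma\,d\sigma . \tag{2.24}
$$

Choose a ball $r\le r_+$ inside the box, and let $\omega_{\min}$ and $\omega_{\max}$ be the extremes of the function (2.1) on it. We require

$$
\sigma(b)<\omega_{\min}\,(r_+-r_1),\qquad|K|r_+^2\le1,\qquad |K|b^2\le1,\qquad bq_c\ge1 . \tag{2.25}
$$

By (2.23), a geodesic ball of radius $b$ centred in the patch cannot meet the sphere $r=r_+$. Only noise inside that sphere therefore contributes. Put

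$$
\omega_c=\sqrt{\omega_{\min}\omega_{\max}},\qquad u=\ln\frac{\omega}{\omega_c},\qquad\epsilon=\left|\ln\left(1+\tfrac14Kr_+^2\right)\right| , \tag{2.26}
$$

so that $|u|\le\epsilon/2$ on the ball. Then (2.22) becomes, still exactly,

$$
\Phi_{\rm short}(\mathbf x)=\omega^{-3/2}(\mathbf x)\int d^3y\;\Gamma\!\left(\frac{u(\mathbf x)+u(\mathbf y)}2,\ \mathbf x-\mathbf y\right)\xi(\mathbf y), \tag{2.27}
$$

where $\Gamma(s,\mathbf z)=(\omega_ce^s)^3\,\mathcal G(\omega_ce^s|\mathbf z|)$.

The Fourier transform of $\Gamma$ in $\mathbf z$ is $B(ke^{-s}/\omega_c)$. We expand in $s$, keep $J$ terms, and use the binomial theorem. With $B_n=(k\partial_k)^nB$ and $\mathcal F$ the Fourier transform on the box, this gives

$$
\boxed{\;\Phi_J=\omega^{-3/2}\sum_{i=0}^{J-1}\frac{(-u/2)^i}{i!}\;\mathcal F^{-1}\!\left[\sum_{j=0}^{J-1-i}B_{i+j}\!\left(\frac k{\omega_c}\right)\mathcal F\!\left[\frac{(-u/2)^j}{j!}\,\xi\right]\right].\;} \tag{2.28}
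$$

The evaluation takes $J$ forward and $J$ inverse FFTs. For $|s|\le\epsilon/2$, the kernel $\Gamma$ and its derivatives vanish when $|\mathbf z|\ge r_+-r_1$. Periodic images therefore contribute nothing in the patch, and $u$ may be set to zero for $r>r_+$. We use $\Phi=\Phi_{\rm long}+\Phi_J$ in Eq. (2.9).

On a mesh of spacing $h$, the noise consists of independent normal variables of variance $h^{-3}$, and the multipliers are the discrete transforms of the sampled kernels, as in [9]. The covariance is then the trapezoidal sum of a smooth, compactly supported integrand. At fixed ultraviolet cutoff, it converges to the continuum covariance faster than any power of $h$.

## 3 Accuracy

### 3.1 Flat Fourier modes distort standard rulers

Suppose that a homogeneous and isotropic field is drawn in flat space and carried to the patch by some coordinate map, as in [4]. A short feature of the field, such as the baryon acoustic scale, acquires a proper length that depends on how much the map stretches that place and direction. Let $Q$ be the ratio of the largest to the smallest stretch over a patch of geodesic radius $\chi_1$. Then *for every choice of coordinates*

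$$
Q\ \ge\ \begin{cases}\chi_1/S(\chi_1)&K>0\\ \chi_1/S^{-1}(\chi_1)&K<0\end{cases}\ \ =\ 1+\frac{|K|\chi_1^2}{6}+O(K^2\chi_1^4), \tag{3.1}
$$

where $S^{-1}$ is the inverse function.

The proof adapts Milnor's argument for maps of a spherical cap [21]. Rescale the map from the patch to $\mathbb R^3$ so that all stretches lie between $1$ and $Q$. Every curve from the image of the centre to the boundary of the image has length at least $\chi_1$, so the image contains a Euclidean ball of that radius. In flat or hyperbolic space, a surface enclosing a ball has at least the area of the ball's boundary, because nearest-point projection onto the ball does not increase distances.

For $K>0$, the image of the boundary of the patch has area at most $4\pi Q^2S^2(\chi_1)$ and encloses the Euclidean ball. Hence $QS(\chi_1)\ge\chi_1$. For $K<0$, the preimage of the Euclidean sphere has area at most $4\pi\chi_1^2$ and encloses the geodesic ball of radius $\chi_1/Q$. Hence $S(\chi_1/Q)\le\chi_1$. This proves (3.1).

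At fixed expansion history, curvature changes the angular diameter distance by the factor $S(\chi_1)/\chi_1\simeq1-K\chi_1^2/6$. The spread in the length of the ruler is therefore at least as large as the geometric signal at leading order. No conversion of wavenumbers or better choice of coordinates can remove it.

### 3.2 Errors of the curved construction

Two approximations were made in the short modes, and we bound them separately. The proofs are in App. B.

The first is the finite range $b$, which changes the spectrum but preserves homogeneity and isotropy. Suppose that $|\partial_q^j\sqrt P|\le C_jq^{\nu-j}$ for $q\ge q_c/2$ and all $j$. Then, for every $p$,

$$
|A_b(q)-A(q)|\le C'_p\,(bq_c)^{-p}\max(q,q_c)^\nu . \tag{3.2}
$$

The constant depends only on $p$, $\nu$, the $C_j$ and the shapes of $w$ and $\eta$. The error can thus be made arbitrarily small by raising $q_c$, uniformly in the ultraviolet cutoff. It is also known exactly before the run from the one-dimensional integrals (2.19).

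The second is the truncation at order $J$. Define $\|f\|^2=\int_0^\infty k^2f^2\,dk/2\pi^2$. At every point of the patch,

$$
\boxed{\;\left\langle(\Phi_J-\Phi_{\rm short})^2\right\rangle^{1/2}\le\frac{2e^{3\epsilon/2}}{J!}\left(\frac\epsilon2\right)^J\|B_J\| .\;} \tag{3.3}
$$

For comparison, the root mean square of $\Phi_{\rm short}$ is $\|B\|$, up to a factor $1+O(Kb^2)$.

The velocity and the density involve one and two derivatives of the potential. For any spatial derivative $\partial^n$ of order $n<J$,

$$
\left\langle\left[\partial^n(\Phi_J-\Phi_{\rm short})\right]^2\right\rangle^{1/2}\le C\,\epsilon^J\sum_{j=0}^J\left\|q^n(q\partial_q)^jA\right\| , \tag{3.4}
$$

where $C$ depends only on $J$ and the shape of $w$. For a power-law spectrum with cutoffs of fixed shape, the sum is at most a fixed multiple of $\|q^nA\|$. In that case *the relative errors of the potential, velocity and density are $O((|K|r_+^2)^J)$ for any $J\ge3$, independently of the resolution.*

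### 3.3 An example

Consider a geometry close to that of the $\Lambda$CDM runs in [4], with $|\tilde\Omega_K|=0.1$ today and $r_1=1700\,\tilde h^{-1}\mathrm{Mpc}$ in present-day comoving units. Then $|K|\chi_1^2\simeq0.03$. By (3.1), flat Fourier modes make the acoustic scale vary by at least about $0.5\%$ over the patch.

Taking $r_+=2200\,\tilde h^{-1}\mathrm{Mpc}$ keeps the box at about the size used in [4] and allows $b=490\,\tilde h^{-1}\mathrm{Mpc}$. For either sign of the curvature $\epsilon<0.0136$, and (3.3) gives:

| $J$ | Number of FFTs | Bound on the coefficient of $\lVert B_J\rVert$ |
|---|---|---|
| 2 | 4 | $5\times10^{-5}$ |
| 3 | 6 | $1.1\times10^{-7}$ |
| 4 | 8 | $2\times10^{-10}$ |

The norms $\|B_J\|$ are one-dimensional integrals that depend on the spectrum and the windows. We have not evaluated them for a realistic spectrum.

The layer around an open patch takes little room. For $(\tilde\Omega_{\rm m},\tilde\Omega_\Lambda,\tilde\Omega_K)=(0.3,0.69,0.01)$, Eq. (2.6) shows that a thickness of $1.6\%$ of the patch radius is enough for all time. For $(0.3,0.6,0.1)$, a thickness of $18\%$ is enough.

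## 4 Conclusion

We have constructed periodic initial data that contain a perturbed open or closed universe. The data solve the Einstein constraints exactly, are in Poisson gauge from the start, and involve no expansion in the curvature or the cosmological constant. The surrounding layer can be kept free of shell crossing precisely when (2.5) holds. The perturbations acquire the statistics of the curved space, to any chosen order in $|K|r^2$, at the cost of a few additional FFTs and a fixed set of long modes. This settles the two extensions left open in [4] and removes a distortion of standard rulers that is as large as the geometric effect itself.

The method has not yet been implemented, and its scope is limited in three respects. The evolution statements assume dust and $\Lambda$. They are exact for the background, but hold only at linear order in the matter perturbations, so the nonlinear influence of the window region remains to be measured. Finally, like other linear prescriptions, Gaussian $\Phi$ and $V$ do not suppress second-order transients. A weak-field code will also add its own truncation error during the evolution, which exact initial data make it possible to isolate.

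## A Shell crossing in the layer

**Necessity.** Positive initial density means that $\mu\hat r^3$ is strictly increasing, so $\tilde\mu\hat r_1^3<\bar\mu\hat r_2^3$. The condition $R'(T)>0$ gives $\hat r_1\alpha(T,\tilde\mu)<\hat r_2\alpha(T,\bar\mu)$. Together these are (2.5).

**Sufficiency.** The right-hand side of (2.3) increases with $\alpha$ and decreases with $\mu$. By comparison, $\alpha(t,\mu)$ stays positive until $T$ for every $\mu$ between $\tilde\mu$ and $\bar\mu$.

Let $D=-\partial_\mu\ln\alpha$. Writing (2.3) as an equation for $\ln\alpha$ and differentiating with respect to $\mu$ gives

$$
\partial_t\big(\alpha^2\dot D\big)=\frac{1+3\mu D}{\alpha},\qquad D(t_{\rm in})=\dot D(t_{\rm in})=0 . \tag{A.1}
$$

Hence $D$ and $\dot D$ are positive for $t>t_{\rm in}$. This also identifies the larger entry in (2.5). Moreover,

$$
R'=\alpha\,(1-\hat r\mu'D). \tag{A.2}
$$

Let $\Theta$ be a smooth non-decreasing function of $\ln\hat r$ that rises from $0$ at $\hat r_1$ to $1$ at $\hat r_2$. Its largest slope can be made arbitrarily close to $1/\ln(\hat r_2/\hat r_1)$.

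For $K>0$, take

$$
\mu=\tilde\mu\,(\bar\mu/\tilde\mu)^{\Theta}. \tag{A.3}
$$

By (2.5), the slope of $\Theta$ can be kept below $3/\ln(\tilde\mu/\bar\mu)$, which makes $(\mu\hat r^3)'$ positive. Since $\mu'\le0$, Eq. (A.2) gives $R'\ge\alpha>0$. Also $\kappa\hat r^2\le K\hat r_2^2<1$.

For $K<0$, put $I=\int_{\tilde\mu}^{\bar\mu}D(T,\mu)\,d\mu=\ln[\alpha(T,\tilde\mu)/\alpha(T,\bar\mu)]$ and define the profile by

$$
\int_{\tilde\mu}^{\mu(\hat r)}D(T,\mu)\,d\mu=I\,\Theta . \tag{A.4}
$$

By (2.5), the slope of $\Theta$ can be kept below $1/I$. Then $\mu'\ge0$ and $\hat r\mu'D(t,\mu)\le\hat r\mu'D(T,\mu)<1$ for all $t\le T$. Thus $R'$ and $(\mu\hat r^3)'$ are both positive, and $\kappa\le0$.

**All future time.** Let $K<0$ and $H_\Lambda=\sqrt{\Lambda/3}>0$. Since $\dot D\ge0$, every shell expands at least as fast as the exterior, so $\alpha\ge e^{H_\Lambda(t-t_{\rm in})}$. Integrating (A.1), and using that $D$ increases, gives

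$$
\dot D\le H_\Lambda^{-1}(1+3\mu D)\,e^{-2H_\Lambda(t-t_{\rm in})}.
$$

Therefore $D$ converges uniformly in $\mu$ to a continuous limit $D_\infty$. If $\ln(\hat r_2/\hat r_1)>\int_{\tilde\mu}^{\bar\mu}D_\infty\,d\mu$, choose a smooth function above $D_\infty$ whose integral still satisfies this inequality. Using it in (A.4), in place of $D(T,\mu)$, gives a profile that is regular for all time.

It remains to bound the integral. Write $\bar a=a/a_{\rm in}$. From $\tilde\mu<\bar\mu$ and $\tilde a\ge\bar a$ we have $\tilde H^2-H^2\le|K|/\bar a^2$. As $\tilde H\ge H$, it follows that $\tilde H-H\le|K|/(2H\bar a^2)$. Hence

$$
\int_{\tilde\mu}^{\bar\mu}D_\infty\,d\mu=\int_{t_{\rm in}}^\infty(\tilde H-H)\,dt\le\frac{|K|}2\int_0^\infty\frac{d\bar a}{2\tilde\mu+H_\Lambda^2\bar a^3}=\frac{\pi}{3\sqrt3}\,\frac{|K|}{(2\tilde\mu)^{2/3}H_\Lambda^{2/3}} .
$$

The last expression is the right-hand side of (2.6).

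## B Error estimates

**Finite range.** The difference $A-A_b$ is the Fourier transform of $(1-w)F$. For every integer $m\geq0$,

$$
|q|^m|A_b-A|\le\int_{|\chi|\geq b/2}\left|\partial_\chi^m[(1-w)F]\right|d\chi .
$$

Integrate by parts $l>\nu+m+1$ times in the definition of $F$. Since $A$ vanishes for $|q|<q_c/2$, this gives $|\partial_\chi^mF|\le C|\chi|^{-l}q_c^{\nu+m+1-l}$. Each derivative of $w$ contributes a factor $b^{-1}\le q_c$. Taking $l\ge p+1$, and $l\geq2$, we obtain

$$
|A_b-A|\le C\,(bq_c)^{-p}\,q_c^\nu\,(q_c/q)^m .
$$

Choosing $m=0$ for $q\le q_c$, and $m\ge\max(0,-\nu)$ otherwise, proves (3.2).

**Truncation.** The difference $\Phi_{\rm short}-\Phi_J$ is given by (2.27) with $\Gamma$ replaced by the Taylor remainder

$$
\mathcal E(s,\mathbf z)=\int_0^s\frac{(s-s')^{J-1}}{(J-1)!}\,\partial_s^J\Gamma(s',\mathbf z)\,ds' . \tag{B.1}
$$

Its variance is $\omega^{-3}(\mathbf x)\int\mathcal E^2d^3y$. Although $s$ depends on $\mathbf y$, we always have $|s|\le\epsilon/2$, and therefore

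$$
|\mathcal E(s,\mathbf z)|\le\int_{-\epsilon/2}^{\epsilon/2}\frac{(\epsilon/2-|s'|)^{J-1}}{(J-1)!}\left|\partial_s^J\Gamma(s',\mathbf z)\right|ds' . \tag{B.2}
$$

The right-hand side depends only on $\mathbf z=\mathbf x-\mathbf y$. By Parseval's identity, the $L^2$ norm of $\partial_s^J\Gamma(s',\cdot)$ is $(\omega_ce^{s'})^{3/2}\|B_J\|$. The weight in (B.2) integrates to $2(\epsilon/2)^J/J!$, and $\omega_ce^{s'}/\omega(\mathbf x)\le e^\epsilon$. Minkowski's inequality now gives (3.3).

**Derivatives.** A derivative with respect to $\mathbf x$ acts on $\omega^{-3/2}$, on $\mathbf z$, or on $s$ through $u(\mathbf x)$. Under (2.25), the derivatives of order $i\ge1$ of $u$ and of $\omega^{-3/2}$ are bounded by $C\epsilon r_+^{-i}$.

Differentiating (B.1) $i\le J-1$ times in $s$ replaces $J-1$ by $J-1-i$ in the weight. This loses $i$ powers of $\epsilon$, which are restored by the $i$ accompanying derivatives of $u$. The preceding argument then bounds the left-hand side of (3.4) by

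$$
C\epsilon^J\sum_{m=0}^nr_+^{m-n}\,\|k^mB_J\| . \tag{B.3}
$$

From (2.24) and Parseval's identity in one dimension,

$$
\|k^mB_J\|^2=\frac1{2\pi}\int_{-\infty}^\infty\left|\partial_\sigma^{m+1}(1+\sigma\partial_\sigma)^JF_b\right|^2d\sigma . \tag{B.4}
$$

For $|\chi|\le b$ and $|K|b^2\le1$, the change of variables between $\sigma/b$ and $\chi/b$ has uniformly bounded derivatives in both directions. The function inside the modulus is therefore a sum of terms

$$
b^{\,i-m-1}\,\partial_\chi^i(\chi\partial_\chi)^jF,\qquad i\le m+1,\quad j\le J,
$$

with bounded coefficients. Up to a constant phase, the Fourier transform of such a term is $b^{\,i-m-1}q^i(1+q\partial_q)^jA$.

On the support of $A$, the conditions (2.25) imply $b^{-1}\le2|q|$ and $r_+^{-1}\le C|q|$. Applying Parseval's identity once more gives

$$
r_+^{m-n}\|k^mB_J\|\le C\sum_{j=0}^J\|q^n(q\partial_q)^jA\| .
$$

Inserting this into (B.3) proves (3.4).
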